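\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Truthful Multi-item Auctions with Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sale of $k$ different divisible goods to bidders whose values and
budgets are both private. We give a deterministic mechanism, Seed-Clear, in which
truth-telling is a dominant strategy and revenue is at least the market clearing
revenue minus $2k$ times the largest budget. The mechanism is nearly Pareto optimal
and works for all gross substitutes preferences, including soft budgets. Its loss is
optimal up to a constant factor, even among randomized mechanisms. For linear bidders
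and very many goods, a second truthful mechanism earns a $1-O(H^{1/3})$ fraction of
the market clearing revenue, where $H$ is the Herfindahl index of the competitive
allocation. This guarantee depends on neither the number of goods nor the size of the
budgets.

\medskip
\noindent\textbf{Keywords:} Multi-Item Auctions, Budget Constraints, Sponsored Search,
Gross Substitutes
\end{abstract}

\section{Introduction}

A retailer who advertises on a search engine usually bids on many keywords out of one
daily budget. She knows what a click on each keyword is worth to her and how much she
can spend. If the search engine knew this too, it could post market clearing prices
and collect the largest revenue $R^*$ that uniform prices can raise without rationing.
But when such prices are computed from bids, advertisers gain by shading their bids.
How much of $R^*$ must be given up to make them tell the truth?

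Hafalir, Ravi, and Sayedi (2009) address this question for one keyword. Their Sort-Cut
mechanism is not truthful, but its refined equilibria are nearly Pareto optimal and
raise at least $R^*-b_{\max}$, where $b_{\max}$ is the largest budget. They leave open
the case of several keywords, which they single out as the most important and the
hardest extension. They also ask about soft budgets and about several slots per query.

In this paper we solve the multi-item problem in dominant strategies. With $k$ goods,
our mechanism \emph{Seed-Clear} raises at least
\[
R^*-2k\,b_{\max}
\]
at every profile of types (Theorem \ref{thm:rev}). It is deterministic and uses no
prior information, not even a bound on the budgets. No change that leaves all bidders
as well off can give the auctioneer more than $(2k+1)b_{\max}$ in addition (Theorem
\ref{thm:pareto}). The same mechanism handles soft budgets, multiple slots, and any
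gross substitutes preferences. Conversely, every truthful mechanism loses
$k\,b_{\max}/4$ on some instances, however large the market is (Theorem
\ref{thm:lower}).

The idea is to quote each bidder the prices that clear the market without her. This is
truthful, but it oversells, because these prices are too low. With several goods,
rationing is no cure: a bidder who is rationed on one good moves her budget to another.
Seed-Clear instead computes all prices as if an extra sum of money, the \emph{seed},
were spent on every good. Each bidder then faces her own price vector and may switch
goods because of it. The key step is to find, for each good, a single auxiliary market
in which \emph{every} bidder demands at least as much of that good as she does at her
own prices. That market clears, so the good is not oversold.

A loss of order $k\,b_{\max}$ says nothing when goods outnumber bidders. For this case
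we give a randomized mechanism for linear bidders, \emph{Ledger}. It earns at least
$(1-25H^{1/3})R^*$, where $H$ is the revenue-weighted Herfindahl index of a competitive
allocation (Theorem \ref{thm:ledger}). A nearly competitive allocation with a small
index is enough.

Section 2 sets up the model and Seed-Clear. Section 3 proves its incentive, revenue,
and efficiency properties, and Section 4 compares it with all other truthful
mechanisms. Section 5 treats markets with many goods, and Section 6 concludes.

\subparagraph{Related Literature}
For one good, Borgs et al.\ (2005) and Abrams (2006) obtain truthful mechanisms with
good revenue by random sampling. Br\^anzei et al.\ (2016) give a deterministic
mechanism for known budgets. Dobzinski et al.\ (2008) show that with private budgets no
deterministic truthful mechanism is exactly Pareto optimal. With heterogeneous goods
and multi-dimensional values this is so even for public budgets (D\"utting et al.\
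2012).

Most positive results for several goods give the auctioneer some information. The
clinching auction of Goel et al.\ (2015) needs public budgets and one-dimensional
values. Bhattacharya et al.\ (2010) use a prior, and Liu et al.\ (2026) assume public
values. Without such information, Lu and Xiao (2017) obtain a constant fraction of the
liquid welfare in large markets. The result closest to ours is the Strong Demand
Matching mechanism of Cole et al.\ (2013). It also loses about one budget's worth of
each good, but it concerns linear agents with equal, public budgets of a currency that
has no value to them. We know of no earlier truthful mechanism for several goods with
private values and budgets whose worst-case revenue loss is independent of the number
of bidders.

Pricing each agent from the reports of the others is an old idea; see C\'ordoba and
Hammond (1998), Kovalenkov (2002), Segal (2003), and Hashimoto (2018). These papers
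prove asymptotic results for generic or random economies. What is new here is the seed,
and the proof that it gives exact feasibility and an optimal order of loss at every
profile. Our comparison of price vectors through their largest ratio is the classical
method for gross substitutes (Arrow et al.\ 1959).

For linear bidders, the market clearing outcome is the quasi-linear Fisher equilibrium
(Chen et al.\ 2007), also studied as the first-price pacing equilibrium (Conitzer et
al.\ 2022). Finster et al.\ (2023) show that it maximizes revenue among envy-free
uniform prices. Ledger sets prices by total spending, as in Shapley and Shubik (1977),
and its analysis borrows from incremental proximal methods (Bertsekas 2011). Jalota and
Ye (2022) study adaptive prices in online Fisher markets, with bounds on regret and on
violations of supply. Ledger never exceeds the supply.

\section{The Model and Seed-Clear}

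There is one divisible unit of each good in $K=\{1,\dots,k\}$, and a set $N$ of $n\ge2$
bidders. The type of bidder $i$ consists of a budget $b_i>0$ and a utility $u_i(x,y)$
for receiving $x\in\R_+^k$ and paying $y\le b_i$. We assume that $u_i$ is continuous,
quasi-concave, and strictly decreasing in $y$, with $u_i(0,0)=0$. Paying more than
$b_i$ gives utility $-C$, where $0<C\le\infty$.

The bidder is \emph{linear} if $u_i=v_i\cdot x-y$ with $v_i\ge0$. She has a \emph{soft
budget} if $u_i=v_i\cdot x-\phi_i(y)$, where $\phi_i$ is continuous, convex, and
strictly increasing, and $\phi_i(0)=0$. A mechanism is \emph{truthful} if announcing
one's type is a dominant strategy.

Price vectors are strictly positive. The demand $D_i(p)$ is the set of maximizers of
$u_i(x,p\cdot x)$ subject to $p\cdot x\le b_i$. The corresponding \emph{spending
vectors} form the set
\[
S_i(p)=\{(p_1x_1,\dots,p_kx_k):x\in D_i(p)\}.
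\]
It is nonempty, compact, and convex, and it is upper hemicontinuous in $p$ by the
maximum theorem. For a vector $s$ and $J\subseteq K$ we write $s(J)=\sum_{j\in J}s_j$.
Inequalities between vectors hold coordinatewise.

\begin{definition}
Bidder $i$ has \emph{gross substitutes} preferences if, for all prices $p,p'$, all
$\lambda\ge1$, and all $s\in S_i(p)$ and $s'\in S_i(p')$,
\begin{equation}\label{gs}
s'(J)\le\lambda\,s(J),\qquad\text{where } J=\{j:p'_j>\lambda p_j\}.
\end{equation}
\end{definition}

This is the usual condition, with money counted as a good, in a form that allows for
ties. Except in Example \ref{ex:sat}, all true and announced types satisfy it.

\begin{proposition}\label{prop:gs}
Condition \eqref{gs} holds for linear bidders and for bidders with soft budgets. It
also holds for any bidder with single-valued demand such that (i) raising one price
lowers neither her demand for another good nor her unspent money, and (ii) multiplying
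all prices by $\lambda\ge1$ raises her demand for no good.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\begin{definition}
Let $A\subseteq N$ and $z\in\R_+^k$. Prices $p$ \emph{clear the market $(A,z)$} if
$p=z+\sum_{i\in A}s_i$ for some $s_i\in S_i(p)$. We call $z$ the \emph{seed}.
\end{definition}

Supplies are one, so clearing means that each price equals the money spent on the good.
The seed acts as a buyer who spends $z_j$ on good $j$ at any price.

\begin{proposition}\label{prop:comp}
Let $p$ clear $(A,z)$, let $p'$ clear $(A,z')$, and let $\lambda\ge1$.
\begin{enumerate}
\item[(a)] If $J=\{j:p'_j>\lambda p_j\}$ is nonempty, then $z'(J)>\lambda z(J)$.
\item[(b)] If $z'\le\lambda z$, then $p'\le\lambda p$.
\item[(c)] For every strictly positive seed $z$, exactly one price vector $P(A,z)$
clears $(A,z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Summing \eqref{gs} over $A$ gives $p'(J)-z'(J)\le\lambda\,(p(J)-z(J))$. Since
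$p'(J)>\lambda p(J)$, part (a) follows. Part (b) and uniqueness follow from (a).
For existence, apply Kakutani's theorem to $p\mapsto z+\sum_{i\in A}S_i(p)$ on the box
$\prod_j[z_j,\,z_j+\sum_ib_i]$.
\end{proof}

We often count one bidder's spending as part of the seed. If $p$ clears $(A,z)$ and
$i\in A$ spends $s_i$, then $p$ clears $(A\setminus\{i\},z+s_i)$. In particular,
$P(A\setminus\{i\},z)\le P(A,z)$.

Our benchmark $R^*$ is the supremum of $\sum_ip\cdot x_i$ over all prices $p$ and
bundles $x_i\in D_i(p)$ with $\sum_ix_i\le\one$. Suppose that \emph{market clearing
prices} $P^*$ exist, that is, prices that clear $(N,0)$. (They do for linear bidders if
every good is valued by someone.) Then $R^*=P^*(K)$. Indeed, take any $p$ as above and
let $J=\{j:p_j>P^*_j\}$. Spending on $J$ is at most $P^*(J)$ by \eqref{gs}, and
spending on any other good is at most $p_j\le P^*_j$.

\begin{definition}
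\emph{Seed-Clear} ranks the bidders by announced budget, breaking ties by index, and
proceeds as follows.
\begin{enumerate}
\item For each bidder $i$, let $r(i)$ be the highest ranked bidder other than $i$. Set
\[
\beta^i=b_{r(i)},\qquad \pi^i=P\big(N\setminus\{i,r(i)\},\,2\beta^i\one\big).
\]
\item The \emph{menu} of bidder $i$ offers every bundle $x$ with
$\pi^i\cdot x\le\beta^i$ for the payment $\pi^i\cdot x$.
\item Each bidder receives an option from her menu that is best for her announced type.
Ties are broken to maximize revenue subject to $\sum_ix_i\le\one$, and then
lexicographically.
\end{enumerate}
\end{definition}

We must show that the constraint in step 3 can be met. The next two propositions
concern any set $A$ of bidders whose budgets are at most $\beta$, and any seed with
$z_j>\beta$ for all $j$. Let $e_j$ be the $j$th unit vector, and put
\[
\pi^i=P(A\setminus\{i\},z),\qquad q^j=P(A,z-\beta e_j),\qquad P=P(A,z).
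\]
The prices $q^j$ come from the auxiliary market for good $j$. They do not depend on
$i$. Even so, in going from $q^j$ to any $\pi^i$, it is good $j$ whose price rises the
most.

\begin{proposition}\label{prop:test}
For all $i\in A$ and $j\in K$, the ratio $\lambda=\pi^i_j/q^j_j$ satisfies
$\lambda\ge1$ and $\pi^i\le\lambda q^j$.
\end{proposition}

\begin{proof}
Write $q=q^j$ and $\pi=\pi^i$, and let $s_i$ be the spending of bidder $i$ at $q$. Then
$q$ clears $(A\setminus\{i\},\hat z)$ with $\hat z=z-\beta e_j+s_i$, while $\pi$ clears
$(A\setminus\{i\},z)$.

Suppose that $J=\{l:q_l>\pi_l\}$ contains $j$. Then
$\hat z(J)=z(J)-\beta+s_i(J)\le z(J)$, contrary to Proposition \ref{prop:comp}(a).
Hence $\lambda\ge1$.

Now let $J=\{l:\pi_l>\lambda q_l\}$. This set does not contain $j$, so
$z(J)\le\hat z(J)\le\lambda\hat z(J)$. By Proposition \ref{prop:comp}(a), it is empty.
\end{proof}

\begin{proposition}\label{prop:select}
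There are bundles $x_i\in D_i(\pi^i)$, $i\in A$, such that
\[
\sum_{i\in A}x_{ij}\le1-\frac{z_j-\beta}{q^j_j}\quad\text{for all } j,
\qquad\text{and}\qquad
\sum_{i\in A}\pi^i\cdot x_i\ge P(K)-z(K).
\]
\end{proposition}

\begin{proof}
Suppose first that each bidder's spending is a continuous function $s_i(p)$. Fix $i$
and $j$, and take $\lambda$ from Proposition \ref{prop:test}. Apply \eqref{gs} with
$p=q^j$ and $p'=\pi^i+\delta e_j$, where $\delta>0$. Then $J=\{j\}$, and letting
$\delta\to0$ gives $s_{ij}(\pi^i)\le\lambda s_{ij}(q^j)$. Dividing by $\pi^i_j$ and
summing,
\[
\sum_{i\in A}x_{ij}\le\sum_{i\in A}\frac{s_{ij}(q^j)}{q^j_j}
=\frac{q^j_j-(z_j-\beta)}{q^j_j}.
\]
Next, recall that $\pi^i\le P$. Apply \eqref{gs} with $p=\pi^i$, $p'=(1+\delta)P$, and
$\lambda=1$, so that $J=K$. Letting $\delta\to0$, we see that bidder $i$ spends at
least as much in total at $\pi^i$ as at $P$. Total spending at $P$ is $P(K)-z(K)$.

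The general case follows by smoothing; see the Appendix.
\end{proof}

From now on we number the bidders by rank, and set
\[
\beta=b_1=b_{\max},\qquad A=N\setminus\{1\},\qquad z=2\beta\one .
\]
Every $i\in A$ has $r(i)=1$, so her prices in Seed-Clear are exactly
$\pi^i=P(A\setminus\{i\},z)$. Since $b_i\le\beta^i$, her best options are exactly
$D_i(\pi^i)$. Bidder 1 is different, because she faces the smaller seed $2b_2\one$.
Half of the seed is there to make room for her.

\begin{proposition}\label{prop:feas}
Seed-Clear is well defined, and its revenue $R^S$ is at least $P(K)-2k\beta$. Moreover,
$\pi^i\le P$ for all $i\in N$.
\end{proposition}

\begin{proof}
Give the bidders in $A$ the bundles of Proposition \ref{prop:select}. This raises at
least $P(K)-2k\beta$ and leaves at least $\beta/q^j_j$ of each good $j$. The prices
$\pi^1$ and $\pi^2$ both come from the bidders $N\setminus\{1,2\}$, with seeds
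$2b_2\one$ and $2\beta\one$. By Proposition \ref{prop:comp}(b),
\[
\pi^1\le\pi^2\le(\beta/b_2)\,\pi^1 .
\]
Thus $\pi^1\le\pi^2\le P$. Also, every bundle $x_1$ on the menu of bidder 1 satisfies
\[
x_{1j}\le\frac{b_2}{\pi^1_j}\le\frac{\beta}{\pi^2_j}\le\frac{\beta}{q^j_j},
\]
where the last step is Proposition \ref{prop:test}. So the constraint in step 3 can be
met. The maximum in that step exists by compactness.
\end{proof}

\begin{example}
There are two goods and $2d$ linear bidders with budget $1$, where $d\ge2$. The first
$d$ bidders want only good 1 and the others only good 2, all with very high values.
Buyers of good 1 are quoted $2+(d-2)=d$, so they use up the supply exactly. Buyers of
good 2 are quoted $2+(d-1)=d+1$. Everyone spends her budget, and $R^S=R^*=2d$.
\end{example}

For linear bidders, Seed-Clear runs in polynomial time. The seed on a good can be
represented by a linear bidder with a high value for that good alone. Each $\pi^i$ is
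then a quasi-linear Fisher equilibrium price vector, which can be computed exactly in
polynomial time (Garg et al.\ 2026). Step 3 is linear programming.

\section{Truthfulness, Revenue, and Near Pareto Optimality}

\subsection{Truthfulness}

\begin{proposition}\label{prop:truth}
Seed-Clear is truthful and individually rational. Every payment lies between zero and
the announced budget.
\end{proposition}

\begin{proof}
The menu of bidder $i$ depends only on the announcements of the others. Whatever she
announces, she receives an option from it, and if she is truthful she receives a best
one. The menu offers the empty bundle for free, so a best option has nonnegative
utility and is within the announced budget. Menu payments are nonnegative.
\end{proof}

\subsection{Revenue}

\begin{theorem}\label{thm:rev}
At every profile of gross substitutes types,
\[
R^S\ge R^*-2k\,b_{\max}.
\]
If market clearing prices $P^*$ exist, then
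$R^S\ge\sum_j\max\{P^*_j-2b_{\max},\,0\}$, and $P^*\le\pi^i\le P$ for every $i\in A$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:feas}, the first claim follows from $R^*\le P(K)$. Take prices
$p$ and spending vectors $s_i\in S_i(p)$ with $\sum_{i\in N}s_i\le p$, and let
$J=\{j:p_j>P_j\}$. By \eqref{gs} with $\lambda=1$, the bidders in $A$ spend at most
$P(J)-z(J)$ on $J$. Bidder 1 spends at most $z(J)$ on $J$, since her budget is $\beta$.
Spending on a good $j\notin J$ is at most $p_j\le P_j$. The total is at most $P(K)$.

Next let $s^*_i$ be the spending vectors at $P^*$. For $i\in A$, the prices $P^*$ clear
$(A\setminus\{i\},s^*_1+s^*_i)$, and this seed is at most $z$. Proposition
\ref{prop:comp}(b) gives $P^*\le\pi^i\le P$. Hence $P_j\ge\max\{P^*_j,2\beta\}$, and
Proposition \ref{prop:feas} gives the second bound.
\end{proof}

By the second bound, a good with a small market never costs more than its own revenue.

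\subsection{Near Pareto Optimality}

Let $(x_i,y_i)_{i\in N}$ be the bundles and payments in Seed-Clear. We compare them with
arbitrary outcomes that respect the supplies and the budgets.

\begin{theorem}\label{thm:pareto}
\begin{enumerate}
\item[(a)] An outcome that leaves every bidder at least as well off has revenue at most
$R^S+(2k+1)b_{\max}$.
\item[(b)] The unsold goods are worth at most $2k\,b_{\max}$ at the prices $P$, and
hence also at market clearing prices.
\item[(c)] If the bidders are linear, then all of them but bidder 1 are placed exactly
efficiently. No reallocation of $\sum_{i\in A}x_i$ within $A$, with new payments, is a
Pareto improvement for $A$ and the auctioneer.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $(x'_i,y'_i)$ be such an outcome, and let $i\in A$. Since $\pi^i\le P$, bidder
$i$ likes $(x_i,y_i)$ at least as much as anything she can afford at the prices $P$. If
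$y'_i>P\cdot x'_i$, she could afford $x'_i$ at those prices and would strictly prefer
that to $(x'_i,y'_i)$, a contradiction. Thus $y'_i\le P\cdot x'_i$. Summing,
$\sum_iy'_i\le P(K)+b_1\le R^S+(2k+1)\beta$.

(b) Since $\pi^i\le P$ for all $i$, the unsold goods are worth
$P(K)-\sum_iP\cdot x_i\le P(K)-R^S\le2k\beta$.

(c) For $i\in A$ let $\rho_i=\max\{1,\max_jv_{ij}/P_j\}$. We claim that
\begin{equation}\label{support}
y_i<b_i\ \Rightarrow\ \rho_i=1,\qquad\quad x_{ij}>0\ \Rightarrow\ v_{ij}/P_j=\rho_i .
\end{equation}
The first implication follows from $\pi^i\le P$. The second is immediate if $\pi^i=P$.
Otherwise let $\mu=\max_jP_j/\pi^i_j>1$, and let $J$ be the set of maximizers. Then
$J=\{j:P_j>\lambda\pi^i_j\}$ for some $\lambda\in[1,\mu)$. The prices $P$ clear
$(A\setminus\{i\},z+s_i)$ for some $s_i\in S_i(P)$, so Proposition \ref{prop:comp}(a)
gives $s_i(J)>0$. Hence some $l\in J$ has $v_{il}/P_l=\rho_i$. If $x_{ij}>0$, then
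\[
\mu\,v_{ij}/P_j\ge v_{ij}/\pi^i_j\ge v_{il}/\pi^i_l=\mu\rho_i,
\]
which proves \eqref{support}.

For any $x'$ and any $y'\le b_i$ we have
$v_i\cdot x'+b_i-y'\le\rho_i\,(P\cdot x'+b_i-y')$. By \eqref{support}, equality holds
at $(x_i,y_i)$. So if bidder $i$ weakly prefers $(x'_i,y'_i)$, then
$P\cdot x'_i-y'_i\ge P\cdot x_i-y_i$, strictly if her preference is strict. Sum over
$A$ and use $\sum_Ax'_i\le\sum_Ax_i$. The auctioneer's revenue cannot rise, and it
falls if any bidder gains.
\end{proof}

\section{Seed-Clear and Other Truthful Mechanisms}

A loss of order one budget per good cannot be avoided. This remains so with
randomization, with public budgets, and in arbitrarily large markets.

\begin{theorem}\label{thm:lower}
Fix integers $n_1,\dots,n_k\ge1$ and numbers $\beta_1,\dots,\beta_k>0$. Consider any
randomized mechanism that respects budgets and is truthful and individually rational
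in expectation. There is an instance, in which $n_j$ linear bidders with budget
$\beta_j$ value only good $j$, such that $(n_j-1)\beta_j\le P^*_j\le n_j\beta_j$ for
all $j$ and the expected revenue is at most $R^*-\frac14\sum_j\beta_j$.
\end{theorem}

\begin{proof}
Draw the values in the $k$ groups independently, as follows. Let $V=n_j\beta_j$. With
probability $1/2$, all members of group $j$ have value $V$. Otherwise one uniformly
chosen member has value $V-\theta\beta_j$, with $\theta$ uniform on $(0,1)$, and the
rest have value $V$. The market clearing price is $V$ in the first case and
$V-\theta\beta_j$ in the second. So $\E P^*_j=V-\beta_j/4$.

Condition on the other groups. Let $x_i(\theta)$, $y_i(\theta)$, and $U_i(\theta)$ be
the expected quantity of good $j$, payment, and utility of member $i$, when her value
is $V-\theta\beta_j$ and the rest of the group have value $V$. Individual rationality
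gives $y_i(\theta)\le Vx_i(\theta)$ and $U_i\ge0$. A misreport of value alone never
breaks her budget, so the envelope formula applies:
\[
U_i(0)\ge\beta_j\int_0^1x_i(\theta)\,d\theta\ge\frac1{n_j}\int_0^1y_i(\theta)\,d\theta .
\]
Let $a=\frac1{n_j}\sum_i\int_0^1y_i(\theta)\,d\theta$. In the first case the group pays
$\sum_i(Vx_i(0)-U_i(0))\le V-a$. In the second it pays at most $(n_j-1)\beta_j+a$ in
expectation. On average it pays at most $V-\beta_j/2=\E P^*_j-\beta_j/4$. Summing over
$j$, the expected loss is at least $\frac14\sum_j\beta_j$, so some instance has at
least this loss.
\end{proof}

With equal budgets the lower bound is $k\,b_{\max}/4$, so Seed-Clear is optimal up to a
factor of 8. The substitutes assumption cannot simply be dropped either. The following
example is the known obstacle for digital goods (Ben-Zwi and Newman 2011).

\begin{example}\label{ex:sat}
There is one good. Bidder $i$ has budget $2$ and utility $v_i\min\{nx,1\}-y$, where the
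$v_i$ are independent and uniform on $\{1,2\}$. If $h$ bidders have $v_i=2$, the prices
$n$ and $2n$ show that $R^*\ge\max\{n,2h\}$. Thus $\E R^*\ge n+\Omega(\sqrt n)$. Now
take a truthful, individually rational mechanism. Let $a_v$ and $y_v$ be the expected
values of $\min\{nx,1\}$ and of the payment for a bidder with value $v$. Then
$y_1\le a_1$ and $y_2\le y_1+2(a_2-a_1)$, so $(y_1+y_2)/2\le1$. The expected revenue is
at most $n$, and the loss against the best uniform price is $\Omega(\sqrt n)$.
\end{example}

\section{Markets with Many Goods}

In this section all bidders are linear. We replace the number of goods and the largest
budget by a measure of market concentration. Treat unspent money as a good $0$, with
$v_{i0}=P_0=1$.

\begin{definition}
Let $P$ be any price vector, $R=P(K)$, and $\eta\ge0$. An \emph{$\eta$-competitive
plan} at $P$ divides each budget $b_i$ into amounts $s^*_{ij}\ge0$, $j\in K\cup\{0\}$,
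so that $\sum_is^*_{ij}=P_j$ for $j\in K$, and
\[
s^*_{il}>0\ \Rightarrow\ (1+\eta)\,v_{il}/P_l\ge v_{ij}/P_j
\quad\text{for all } j\in K\cup\{0\}.
\]
Its \emph{Herfindahl index} is
$H=\sum_{j\in K}\frac{P_j}{R}\sum_i(s^*_{ij}/P_j)^2\le1$.
\end{definition}

A market clearing outcome is a $0$-competitive plan with $R=R^*$. The following
mechanism has no parameters and knows nothing about any plan.

\begin{definition}
\emph{Ledger} gives the bidders independent uniform times $t_i\in(0,1)$ and serves them
in this order. It keeps a vector $M\in\R^k_+$, initially zero. The \emph{stock} of good
$j$ at time $t$ is $t$ minus the quantity sold so far. At time $t=t_i$:
\begin{enumerate}
\item Bidder $i$ is offered any bundle $x$ within the current stocks for the payment
$\sum_jM_j(e^{x_j/t}-1)$. She receives an option that is best for her announced type.
\item Let $\alpha$ be the largest number in $[0,1]$ with
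$\sum_j(\alpha tv_{ij}-M_j)^+\le b_i$. Each $M_j$ is increased by
$s_{ij}=(\alpha tv_{ij}-M_j)^+$.
\end{enumerate}
\end{definition}

Thus $M_j/t$ is the opening price of good $j$ at time $t$, and $M$ records what the
bidders would have spent if stocks never ran out. A bidder's menu depends only on
earlier bidders. So, as in Proposition \ref{prop:truth}, Ledger is truthful,
individually rational, and within budgets for every draw of the times. It never sells
more than one unit of a good.

\begin{theorem}\label{thm:ledger}
If some $\eta$-competitive plan at $P$ has Herfindahl index $H$, then the expected
revenue of Ledger is at least
\[
\big(1-25\,(H+\eta)^{1/3}\big)\,P(K).
\]
In particular, it is at least $(1-25H^{1/3})R^*$ for the index $H$ of any market
clearing outcome.
\end{theorem}

The proof has two parts. First, $M$ tracks the plan. Second, running out of stock
costs little, because a bidder who cannot get one good only spends more on the others.
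Let $M(t)$ be the value of $M$ after all arrivals up to time $t$, and put
$\Delta(t)=M(t)-tP$. Define $\langle a,a'\rangle=\sum_{j\in K}a_ja'_j/P_j$ and
$\|a\|^2=\langle a,a\rangle$.

\begin{proposition}\label{prop:track}
If $\eta\le1$, then $\E\|\Delta(t)\|^2\le40\,(H+\eta)Rt$ for all $t\in[0,1]$.
\end{proposition}

\begin{proposition}\label{prop:stock}
Let $I_j=\int_0^1\Delta_j(t)^2\,dt/t$. For every draw of distinct times, the revenue
from good $j$ is at least $P_j-5\,(3P_jI_j)^{1/3}$.
\end{proposition}

Both are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:ledger}]
The claim is trivial if $\eta>1$. Otherwise, H\"older's inequality gives
\[
\sum_j(3P_jI_j)^{1/3}\le R^{2/3}\Big(3\sum_jI_j/P_j\Big)^{1/3}
=R^{2/3}\Big(3\int_0^1\|\Delta(t)\|^2\,\frac{dt}{t}\Big)^{1/3}.
\]
By Jensen's inequality and Proposition \ref{prop:track}, the expectation is at most
$(120(H+\eta))^{1/3}R\le5(H+\eta)^{1/3}R$. Now apply Proposition \ref{prop:stock}.
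\end{proof}

\begin{example}
There are $n$ bidders with budget $1$. Each wants a private set of $kd/n$ goods, and
each good is wanted by $d$ bidders. Values for wanted goods lie in $[V,(1+\eta)V]$ with
$V\ge n/k$, and all other values are zero. Spreading each budget evenly over the wanted
goods is an $\eta$-competitive plan at $P_j=n/k$, with $H=1/d$. As $d\to\infty$ and
$\eta\to0$, Ledger collects almost all of the budgets, however large $k$ is. Theorem
\ref{thm:rev} is vacuous here once $k\ge n/2$.
\end{example}

Some dependence on $H$ is necessary. In the instances of Theorem \ref{thm:lower} we
have $HR^*\le\sum_j\beta_j$, so the loss there is at least $HR^*/4$.

\section{Conclusion and Discussion}

With $k$ goods and private values and budgets, the worst-case cost of dominant
strategies is $\Theta(k\,b_{\max})$ in revenue, and Seed-Clear attains it with a nearly
Pareto optimal outcome. For linear bidders the relative cost also vanishes whenever the
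market is unconcentrated, whatever the number of goods.

Soft budgets are covered by Proposition \ref{prop:gs}. Several slots per query need no
change to the mechanism either. Let each pair of a keyword and a slot be a good, so
that $x_{ij}$ is the fraction of the keyword's queries in which bidder $i$ occupies
that slot. All her prices are at least $2\beta^i$ and she spends at most $\beta^i$, so
$\sum_jx_{ij}\le1/2$. For each keyword, the matrix of bidders and slots is therefore
doubly substochastic. By the Birkhoff--von Neumann theorem, it is a mixture of
assignments in which no advertiser appears twice. The loss is at most two maximal
budgets per slot, against a benchmark $R^*$ that ignores this restriction.

The results have limits. Unlike Sort-Cut, both mechanisms may leave goods unsold. For
one good our bound is $2b_{\max}$, where Sort-Cut has $b_{\max}$ in refined
equilibrium. The seed is set by the largest announced budget even if its owner buys
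nothing; Ledger does not have this weakness. We do not know the best constant between
$1/4$ and $2$ in Theorem \ref{thm:rev}, nor the best exponent between $1/3$ and $1$ in
Theorem \ref{thm:ledger}. It is also open whether a truthful mechanism can approach
$R^*$ when there are very many goods and each has only two close competitors.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:gs}}

Consider a bidder with a soft budget; linear bidders are the case $\phi(y)=y$. Let
$\rho=\max_lv_l/p_l$ and $\rho'=\max_lv_l/p'_l$. If $s'(J)=0$ there is nothing to
prove. Otherwise she buys some $j\in J$ at $p'$, so $v_j/p'_j=\rho'>0$ and
$\rho\ge v_j/p_j>\lambda\rho'$. Every $l\notin J$ has
$v_l/p_l\le\lambda v_l/p'_l\le\lambda\rho'<\rho$. Hence at $p$ she buys only goods in
$J$. Her total spending at $p$ maximizes $\rho y-\phi(y)$ on $[0,b]$, and at $p'$ it
maximizes $\rho'y-\phi(y)$. Since $\rho>\rho'$, the former is at least the latter. So
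$s'(J)\le s'(K)\le s(K)=s(J)$.

Now assume (i) and (ii), and move from $p$ to $p'$ in three steps. First multiply all
prices by $\lambda$. By (ii), spending on $J$ grows by a factor of at most $\lambda$.
Then lower the prices outside $J$ to their levels in $p'$. By (i), spending on $J$ does
not rise. Finally raise the prices in $J$ to their levels in $p'$. By (i), neither
spending outside $J$ nor unspent money falls, so spending on $J$ does not rise. \qed

\subsection{End of the Proof of Proposition \ref{prop:select}}

Take a Borel selection $\sigma_i(p)\in S_i(p)$, which exists because $S_i$ is upper
hemicontinuous with compact values. Let $\xi$ be uniform on $[-1,1]^k$, and for
$\varepsilon>0$ put
\[
\sigma_i^\varepsilon(p)=\E\,\sigma_i\big(p_1e^{\varepsilon\xi_1},\dots,
p_ke^{\varepsilon\xi_k}\big).
\]
In logarithmic prices this is the convolution of a bounded function with a density, so
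it is continuous. It is nonnegative, and its coordinates sum to at most $b_i$. It
satisfies \eqref{gs}, because multiplying $p$ and $p'$ by the same factors does not
change $J$. Propositions \ref{prop:comp} and \ref{prop:test}, and the continuous case
of Proposition \ref{prop:select}, use only these properties. So they hold for the
functions $\sigma_i^\varepsilon$.

Let $\varepsilon\to0$. If $p^\varepsilon\to p$, then every limit point of
$\sigma_i^\varepsilon(p^\varepsilon)$ lies in $S_i(p)$. Indeed, by upper
hemicontinuity the averaged vectors eventually lie in any given closed
$\delta$-neighborhood of $S_i(p)$, and this neighborhood is convex.

For a fixed set of bidders and a fixed positive seed, the smoothed clearing prices stay
in a compact box of positive vectors. By the previous paragraph, each of their limit
points clears the original market. By uniqueness, they converge to the original
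clearing prices. Thus the smoothed prices $\pi^{i,\varepsilon}$, $q^{j,\varepsilon}$,
and $P^\varepsilon$ converge to $\pi^i$, $q^j$, and $P$. Along a subsequence, each
$\sigma_i^\varepsilon(\pi^{i,\varepsilon})$ converges to some $s_i\in S_i(\pi^i)$. Both
inequalities pass to the limit, with $x_{ij}=s_{ij}/\pi^i_j$. \qed

\subsection{Proof of Proposition \ref{prop:track}}

Let $M^*(t)=\sum_{i:t_i\le t}s^*_i$, where vectors are restricted to $K$. Since
$\|P\|^2=R$ and $\sum_i\|s^*_i\|^2=HR$, independence gives
\begin{equation}\label{var}
\E\|M^*(t)-tP\|^2=t(1-t)HR,\qquad \E\|M^*(t)\|^2=t^2R+t(1-t)HR\le tR .
\end{equation}

\emph{One arrival.} Consider bidder $i$ at time $t=t_i$, and drop the index $i$. Put
$s_0=b-s(K)$, $p_0=1$, and $p_j=M_j(t)/t$ for $j\in K$. By step 2 of Ledger,
$p_j\ge\alpha v_j$ for all $j\in K\cup\{0\}$, with equality if $s_j>0$. (If $s_0>0$,
then $\alpha=1$.) Let $r_j=p_j/P_j$, so that $r_0=1$. Whenever $s_j>0$ and $s^*_l>0$,
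\[
r_j=\alpha v_j/P_j\le(1+\eta)\,\alpha v_l/P_l\le(1+\eta)\,r_l .
\]
Both $s$ and $s^*$ have total $b$ on $K\cup\{0\}$. Put $\mu_{jl}=s_js^*_l/b$. Then
\[
\sum_{j\in K}(r_j-1)(s_j-s^*_j)=\sum_{j,l\in K\cup\{0\}}\mu_{jl}(r_j-r_l)
\le\eta\Big(\sum_{l\in K}r_ls^*_l+s(K)\Big).
\]
Here the terms with $l\in K$ give the first sum, the terms with $l=0$ and $j\in K$ give
$s(K)$, and the term $j=l=0$ vanishes. Multiplying by $t$,
\[
\langle\Delta(t),s-s^*\rangle\le
\eta\big(\langle M(t),s^*\rangle+\langle tP,s\rangle\big).
\]
Since $\Delta(t^-)+s^*=\Delta(t)-(s-s^*)$, we have
$\|\Delta(t)\|^2\le\|\Delta(t^-)+s^*\|^2+2\langle\Delta(t),s-s^*\rangle$. So the jump
of $\|\Delta\|^2$ at this arrival is at most
\[
2\langle\Delta(t^-),s^*\rangle+\|s^*\|^2
+2\eta\big(\langle M(t),s^*\rangle+\langle tP,s\rangle\big).
\]

\emph{Summing.} Between arrivals, $\|\Delta\|^2$ has derivative
$-2\langle\Delta,P\rangle$. Since $M$ is nondecreasing, adding up the jumps gives
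\begin{equation}\label{sum}
\begin{split}
\E\|\Delta(t)\|^2\le{}&2\,\E\Big[\sum_{i:t_i\le t}\langle\Delta(t_i^-),s^*_i\rangle
-\int_0^t\langle\Delta(u),P\rangle\,du\Big]\\
&+tHR+2\eta\,\E\langle M(t),M^*(t)+tP\rangle .
\end{split}
\end{equation}
Let $\Delta^{(i)}$ be the process run without bidder $i$. It is independent of $t_i$
and equals $\Delta$ before $t_i$. Therefore
\[
\E\big[1_{t_i\le t}\langle\Delta(t_i^-),s^*_i\rangle\big]
=\int_0^t\E\langle\Delta^{(i)}(u),s^*_i\rangle\,du
=\int_0^t\frac{\E[1_{t_i>u}\langle\Delta(u),s^*_i\rangle]}{1-u}\,du .
\]
Sum over $i$ and use $\sum_{i:t_i>u}s^*_i=P-M^*(u)$. The bracket in \eqref{sum} then
has expectation
\[
\int_0^t\frac{\E\langle\Delta(u),\,uP-M^*(u)\rangle}{1-u}\,du .
\]
Let $F(t)=\sup_{u\le t}\E\|\Delta(u)\|^2$, which is finite because budgets are. By
Cauchy--Schwarz and \eqref{var}, this integral is at most
\[
\sqrt{F(t)HR}\int_0^t\sqrt{\frac{u}{1-u}}\,du\le2\sqrt{F(t)HRt}.
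\]
In the same way, $M(t)=\Delta(t)+tP$ and \eqref{var} give
\[
\E\langle M(t),M^*(t)+tP\rangle\le\big(\sqrt{F(t)}+\sqrt{tR}\big)\cdot2\sqrt{tR}.
\]
All these bounds are nondecreasing in $t$, so \eqref{sum} yields
\[
F(t)\le4(\sqrt H+\eta)\sqrt{F(t)Rt}+(H+4\eta)Rt .
\]
For $t>0$ put $w=\sqrt{F(t)/((H+\eta)Rt)}$. As $\eta\le1$, we have
$\sqrt H+\eta\le\sqrt{2(H+\eta)}$. Hence $w^2\le4\sqrt2\,w+4$, and so
$w^2\le(2\sqrt2+2\sqrt3)^2<40$. \qed

\subsection{Proof of Proposition \ref{prop:stock}}

\emph{For each good $j$, bidder $i$ either empties the stock or pays at least
$s_{ij}$ for it.} Her choice in step 1 solves a concave program in which $x=0$ leaves
her budget slack. So there is $\tilde\alpha\in(0,1]$ such that each $x_j$ maximizes
$\tilde\alpha v_{ij}x_j-M_j(e^{x_j/t}-1)$ within the stock, and she spends all of $b_i$
if $\tilde\alpha<1$. If she pays $\tilde s_j$ for good $j$, its marginal price is
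$(M_j+\tilde s_j)/t$. Hence $\tilde s_j\le(\tilde\alpha tv_{ij}-M_j)^+$, with equality
unless she empties the stock.

The function $g(a)=\sum_j(atv_{ij}-M_j)^+$ is nondecreasing, and strictly increasing
where it is positive. If $\tilde\alpha<\alpha$, then $\tilde\alpha<1$, so
$b_i\le g(\tilde\alpha)<g(\alpha)\le b_i$, which is impossible. Thus
$\tilde\alpha\ge\alpha$, and the claim follows.

Now fix a good, drop the index $j$, and put $\gamma=(3PI)^{1/3}$. Let $\tau$ be the
last time at which a bidder empties the stock, or $\tau=0$ if none does.

\emph{Revenue up to time $\tau$.} Suppose that $a=tP-M(t^-)>0$ for some $t\in(0,1]$.
Then $a\le tP$. Since $M$ is nondecreasing, $\Delta(t-h)\le-(a-hP)$ for $0<h<a/P$. It
follows that $I\ge a^3/(3Pt)$. Therefore
\begin{equation}\label{floor}
M(t^-)\ge tP-\gamma t^{1/3}\qquad\text{for all } t\in(0,1].
\end{equation}
Label the supply by the time $u$ at which it enters the stock, and sell the oldest
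first. Each unit $u\le\tau$ is sold at some time $t\in[u,\tau]$. Its marginal price is
at least $M(t^-)/t\ge P-\gamma u^{-2/3}$. Integrating over $u$, the revenue up to time
$\tau$ is at least $\tau P-3\gamma$.

\emph{Revenue after time $\tau$.} No later bidder empties the stock, so this revenue is
at least $M(1)-M(\tau)$. Let $a=\min\{\Delta(\tau),(1-\tau)P\}$. If $a>0$, then
$\Delta(\tau+h)\ge a-hP$ for $0<h<a/P$, so $I\ge a^3/(3P)$. In any case $a\le\gamma$.
If $a=\Delta(\tau)$, then \eqref{floor} at $t=1$ gives
$M(1)-M(\tau)\ge(1-\tau)P-2\gamma$. Otherwise $(1-\tau)P\le\gamma$, and the same bound
holds because its right side is at most zero.

Adding the two parts gives $P-5\gamma$. \qed

\section*{References}
\small
\begin{description}
\setlength{\itemsep}{0pt}
\item Abrams, Z. (2006). Revenue maximization when bidders have budgets. \emph{SODA}.
\item Arrow, K., H. Block, and L. Hurwicz (1959). On the stability of the competitive
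equilibrium, II. \emph{Econometrica}.
\item Ben-Zwi, O., and I. Newman (2011). Optimal bi-valued auctions. arXiv preprint.
\item Bertsekas, D. (2011). Incremental proximal methods for large scale convex
optimization. \emph{Mathematical Programming}.
\item Bhattacharya, S., G. Goel, S. Gollapudi, and K. Munagala (2010). Budget
constrained auctions with heterogeneous items. \emph{STOC}.
\item Borgs, C., J. Chayes, N. Immorlica, M. Mahdian, and A. Saberi (2005). Multi-unit
auctions with budget-constrained bidders. \emph{EC}.
\item Br\^anzei, S., A. Filos-Ratsikas, P. B. Miltersen, and Y. Zeng (2016). Walrasian
pricing in multi-unit auctions. arXiv:1602.08719.
\item Chen, L., Y. Ye, and J. Zhang (2007). A note on equilibrium pricing as convex
optimization. \emph{WINE}.
\item Cole, R., V. Gkatzelis, and G. Goel (2013). Mechanism design for fair division.
\emph{EC}.
\item Conitzer, V., C. Kroer, D. Panigrahi, O. Schrijvers, N. Stier-Moses, E. Sodomka,
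and C. Wilkens (2022). Pacing equilibrium in first price auction markets.
\emph{Management Science}.
\item C\'ordoba, J., and P. Hammond (1998). Asymptotically strategy-proof Walrasian
exchange. \emph{Mathematical Social Sciences}.
\item Dobzinski, S., R. Lavi, and N. Nisan (2008). Multi-unit auctions with budget
limits. \emph{FOCS}.
\item D\"utting, P., M. Henzinger, and M. Starnberger (2012). Auctions with
heterogeneous items and budget limits. arXiv:1209.6448.
\item Finster, S., P. Goldberg, and E. Lock (2023). Substitutes markets with budget
constraints: solving for competitive and optimal prices. \emph{WINE}.
\item Garg, J., S. Taherijam, and V. Vazirani (2026). A strongly polynomial algorithm
for Arctic auctions. arXiv:2604.24756.
\item Goel, G., V. Mirrokni, and R. Paes Leme (2015). Polyhedral clinching auctions and
the AdWords polytope. \emph{Journal of the ACM}.
\item Hafalir, I., R. Ravi, and A. Sayedi (2009). Multi-unit auctions with budget
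constraints. arXiv preprint.
\item Hashimoto, T. (2018). The generalized random priority mechanism with budgets.
\emph{Journal of Economic Theory}.
\item Jalota, D., and Y. Ye (2022). Stochastic online Fisher markets: static pricing
limits and adaptive enhancements. arXiv:2205.00825.
\item Kovalenkov, A. (2002). Simple strategy-proof approximately Walrasian mechanisms.
\emph{Journal of Economic Theory}.
\item Liu, X., W. Shen, and Z. Wang (2026). Mechanism design via market clearing-prices
for value maximizers under budget and RoS constraints. arXiv:2602.19085.
\item Lu, P., and T. Xiao (2017). Liquid welfare maximization in auctions with multiple
items. \emph{SAGT}.
\item Segal, I. (2003). Optimal pricing mechanisms with unknown demand. \emph{American
Economic Review}.
\item Shapley, L., and M. Shubik (1977). Trade using one commodity as a means of
payment. \emph{Journal of Political Economy}.
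\end{description}

\end{document}
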